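\documentclass[aps,twocolumn,prl,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}

\begin{document}

\title{Slow work processes: How much certainty equilibrium correlations guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuations of the work done on a classical or quantum system that starts in thermal equilibrium are bounded in terms of the autocovariance of the generalized coordinate at frozen parameter values. If the corresponding correlation time is $t_c$, a protocol of duration $\tau$ with random pauses reduces the mean square deviation of the work from the free-energy change to the order $(t_c/\tau)\ln^2(\tau/t_c)$. For a bounded generalized coordinate this holds at finite $\tau$, at any coupling strength and for any size of the environment. The rate is optimal: there is a system with an exactly exponential autocovariance for which no monotonic protocol does better by more than a constant factor. For the same system a linear ramp leaves a variance at least of the order $\tau^{-3/4}$.
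\end{abstract}
\maketitle

When a parameter of a system in contact with a heat bath is changed slowly, the work $w$ is expected to approach the free-energy change $\Delta F$ in every single run. For Langevin equations and Markovian master equations its variance decreases as the inverse of the duration $\tau$, with a coefficient determined by equilibrium correlations~\cite{Speck,Hoppenau,Miller}. The same law underlies the design of protocols by linear response theory~\cite{Sivak}, and for Langevin dynamics nonasymptotic estimates are available~\cite{Guo}. For the Hamiltonian dynamics of a system together with its bath, the isothermal theorem establishes the quasistatic limit when the bath is infinite and the total system is ergodic~\cite{ASF,JP,BFJP}. It rests on the adiabatic theorem without a gap~\cite{AE,Teufel}, and yields rates only with additional spectral and smoothness assumptions.

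Yi and Talkner~\cite{YT} gave a criterion that covers general dynamics. They found that the work variance $\sigma_w^2$ vanishes as $1/\tau$ if the autocovariance of the generalized coordinate, taken along the {\it driven} process, decays within a fixed time. This assumption concerns the nonequilibrium evolution that one wishes to predict. As a rough estimate of the decay time they proposed the largest one found at {\it frozen} parameter values.

Here we determine what the frozen correlations imply by themselves. Their decay in the time average already makes the work certain in the quasistatic limit. Our main result, Eq.~(\ref{upper}), is a finite-time bound of the order $\tau^{-1}\ln^2\tau$ for a protocol that depends on the system only through its frozen correlation time. It needs no Markov approximation, no expansion in the driving and no assumption on driven or higher-order correlations. A matching lower bound, Eq.~(\ref{lower}), shows that neither logarithm can be removed by any choice of the timing. In particular, frozen correlations do not imply the $1/\tau$ law, even if they decay exponentially.

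The protocol uses random waiting times. Boixo, Knill and Somma~\cite{BKS} introduced these to follow an eigenstate that is protected by a gap, and Cunningham and Roland~\cite{CR} placed them at the points of a Poisson process. We apply this idea to the square root of the Gibbs state, where no gap is available, and replace the gap by an estimate of the Kipnis--Varadhan type~\cite{KV}.

{\it Frozen correlations --} Let $H(\la)$, $0\le\la\le1$, be the Hamiltonian of the total system, including any environment, with Gibbs states $\rho_\la=e^{-\beta[H(\la)-F(\la)]}$. The process starts in $\rho_0$, and the work is the difference of the outcomes of two energy measurements~\cite{TLH}. A protocol is a nondecreasing function $\la(t)$ that leads from $0$ to $1$ within the time $\tau$. Jumps are allowed.

We assume that the generalized coordinate $Q_\la=\partial H/\partial\la$ is bounded and continuous in $\la$ with respect to the operator norm $\|\cdot\|_\infty$. Its fluctuation is $\delta Q_\la=Q_\la-F'(\la)$, and we set
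\begin{equation}
q=\int_0^1 d\la\,\|\delta Q_\la\|_\infty .
\end{equation}
The assumption holds, for example, for a smoothly driven finite-level system, whose bath and coupling may be unbounded. Classical systems and static disorder are treated in the same way~\cite{classical}.

The symmetrized autocovariance of $Q_\la$ in the state $\rho_\la$, under the dynamics generated by $H(\la)$, is $C_\la(t)=\int\mu_\la(d\om)\cos\om t$. In terms of the eigenvalues $E_j$ of $H(\la)$ and $p_j$ of $\rho_\la$, the measure $\mu_\la$ has the weight $|(\delta Q_\la)_{jk}|^2(p_j+p_k)/2$ at $\om=(E_j-E_k)/\hbar$. Only the averages $C(t)=\int_0^1 d\la\,C_\la(t)$ and $\mu=\int_0^1 d\la\,\mu_\la$ will matter, and we write $C_0=C(0)$. The variance of the time average of $Q_\la$ over a period $T$, averaged over $\la$, is
\begin{equation}
\begin{split}
\Phi(T)&=\frac2T\int_0^T dt\,\Big(1-\frac tT\Big)C(t)\\
&=\int\mu(d\om)\sinc^2(\om T/2),
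\end{split}
\end{equation}
with $\sinc y=(\sin y)/y$. Its limit $D=\Phi(\infty)=\mu(\{0\})$ measures the conserved part of the fluctuation.

We call $t_c>0$ a correlation time up to $\tau$ if
\begin{equation}
\Phi(T)\le 2C_0t_c/T\quad\text{for all } 0<T\le\tau .
\label{tc}
\end{equation}
Every system has such a time, since $t_c=\int_0^\tau dt\,|C(t)|/C_0$ is admissible. Recurrences of a finite system at times beyond $\tau$ play no role.

{\it Hilbert-space expression of the work fluctuations --} We use the scalar product $(x,y)=\Tr x^\dagger y$ and its norm $\|\cdot\|$. The Liouvillian $L_\la=[H(\la),\,\cdot\,]/\hbar$ is self-adjoint and annihilates $\phi_\la=\rho_\la^{1/2}$. With the time-evolution operator $U$ of the protocol we define $\psi=U\phi_0U^\dagger$ and
\begin{equation}
\begin{split}
\eta&=\phi_\la-\psi,\\
\chi&=[H(\la)-F(\la)]\psi-U[H(0)-F(0)]\phi_0U^\dagger .
\end{split}
\end{equation}
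Taking matrix elements of $\eta U$ and $\chi U$ between final and initial energy eigenstates, one finds at the end of the protocol
\begin{equation}
\begin{split}
\|\eta\|^2&=\big\langle(1-e^{-\beta(w-\Delta F)/2})^2\big\rangle,\\
\|\chi\|^2&=\langle(w-\Delta F)^2\rangle\ge\sigma_w^2 .
\end{split}
\label{norms}
\end{equation}

Both vectors vanish initially and obey an equation of the form
\begin{equation}
dx=-iL_\la x\,dt+v\,d\la .
\label{x}
\end{equation}
The source is $v=\phi'_\la=d\phi_\la/d\la$ for $\eta$, and $v=\delta Q_\la\psi=\delta Q_\la\phi_\la-\delta Q_\la\eta$ for $\chi$. We write $x[v]$ for the solution that starts at zero. Because the homogeneous evolution is unitary,
\begin{equation}
\begin{split}
\eta&=x[\phi'],\\
\|\chi\|&\le\|x[\delta Q\phi]\|+\int_0^1 d\la\,\|\delta Q_\la\|_\infty\|\eta\| ,
\end{split}
\label{chi}
\end{equation}
where $\eta$ under the integral is taken when the protocol passes $\la$.

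The two remaining sources are equilibrium quantities. For every bounded even function $f\ge0$ they satisfy
\begin{equation}
\begin{split}
(\delta Q_\la\phi_\la,f(L_\la)\delta Q_\la\phi_\la)&=\int\mu_\la(d\om)f(\om),\\
(\phi'_\la,f(L_\la)\phi'_\la)&\le\frac{\beta^2}{4}\int\mu_\la(d\om)f(\om).
\end{split}
\label{sources}
\end{equation}
The first line follows from the definition of $\mu_\la$. For the second, Duhamel's formula gives $(\phi'_\la)_{jk}=-(\beta/2)(\delta Q_\la)_{jk}\int_0^1ds\,p_j^{s/2}p_k^{(1-s)/2}$. The square of the integral is at most $\int_0^1ds\,p_j^sp_k^{1-s}\le(p_j+p_k)/2$. Classically, $\phi'_\la=-\beta\,\delta Q_\la\phi_\la/2$ and equality holds.

{\it Uniformly slowed protocols --} We first consider the protocols of Ref.~\cite{YT}, $\la(t)=\Lambda(t/\tau)$ with a fixed, continuously differentiable shape $\Lambda$. Divide $[0,\tau]$ into intervals of a fixed length $T$. In each of them replace $L_\la$, $v_\la$ and $\dot\la$ by their initial values. By uniform continuity the error is $o(1/\tau)$ per interval, and hence $o(1)$ in total.

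An interval then contributes to $x[v]$ a vector of norm $T\dot\la\,(v_\la,\sinc^2(L_\la T/2)v_\la)^{1/2}$. These norms form a Riemann sum. By Eq.~(\ref{sources}) and the Cauchy--Schwarz inequality, its limit is at most $\Phi(T)^{1/2}$ for $v=\delta Q\phi$, and at most $\beta\Phi(T)^{1/2}/2$ for $v=\phi'$. The same bounds hold uniformly at intermediate times. Inserting them in Eq.~(\ref{chi}) and then letting $T\to\infty$ gives
\begin{equation}
\limsup_{\tau\to\infty}\,\langle(w-\Delta F)^2\rangle\le(1+\beta q/2)^2D .
\label{drude}
\end{equation}
Thus the equilibrium condition $D=0$ can replace the decay of the driven autocovariance. This is a variant of the isothermal theorem~\cite{ASF,JP,BFJP} that involves a single observable. It gives no rate.

{\it Randomly paused protocols --} To obtain the optimal rate, one has to prevent the contributions from different parts of the protocol from adding coherently. Let $t_c$ satisfy Eq.~(\ref{tc}), suppose that $r=\tau/t_c\ge10$, and set
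\begin{equation}
n=\frac{r}{2\ln r}.
\end{equation}
Choose stops on $[0,1]$ according to a Poisson process of density $n$. The parameter jumps from each stop to the next. At each stop it rests for an independent time $T>0$, drawn from the Cauchy density $2t_c/[\pi(T^2+t_c^2)]$. We denote the average over these choices by $\E$. Then
\begin{equation}
R(\om)\equiv n\,\E(1-\cos\om T)=n(1-e^{-|\om|t_c}).
\end{equation}

We now use $\la$ as the running variable in Eq.~(\ref{x}), with a nonrandom source $v_\la$. Between the stops $x'=v_\la$. At a stop $x$ is multiplied by $e^{-iL_\la T}$, which preserves its norm. The averages $\bar x=\E x$ and $X=\E\|x\|^2$ therefore obey
\begin{equation}
\begin{split}
\bar x'&=v_\la-n(1-\E e^{-iL_\la T})\bar x,\\
X'&=2\,\mathrm{Re}\,(\bar x,v_\la).
\end{split}
\label{means}
\end{equation}
The Hermitian part of the bounded operator in the first line is $R_\la=R(L_\la)\ge0$. Comparing the derivatives of $X$ and $\|\bar x\|^2$ gives
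\begin{equation}
X(\la)=\|\bar x(\la)\|^2+2\int_0^\la d\la'\,(\bar x,R_{\la'}\bar x).
\end{equation}
With $X_*=\max_\la X(\la)$, it follows that $\int_0^1d\la\,(\bar x,(1+R_\la)\bar x)\le3X_*/2$. We integrate the second line of Eq.~(\ref{means}) and apply the Cauchy--Schwarz inequality with the weight $1+R_\la$. Solving for $X_*$ yields
\begin{equation}
X_*\le6\int_0^1d\la\,(v_\la,(1+R_\la)^{-1}v_\la).
\label{KVb}
\end{equation}
Each term on the right refers to a single frozen value of $\la$, although Liouvillians at different $\la$ need not commute.

Equations~(\ref{chi}), (\ref{sources}) and (\ref{KVb}), together with Minkowski's inequality, now give
\begin{equation}
\E\|\eta\|^2\le\tfrac32\beta^2B,\qquad
\E\|\chi\|^2\le6(1+\beta q/2)^2B,
\label{B}
\end{equation}
where $B=\int\mu(d\om)/[1+R(\om)]$.

To estimate $B$, let $M(\nu)=\mu([-\nu,\nu])$. Since $\sinc^2y>2/3$ for $|y|\le1$, Eq.~(\ref{tc}) with $T=2/\nu$ gives $M(\nu)\le3C_0t_c\nu/2$ for $\nu\ge2/\tau$. As $M$ is nondecreasing and bounded by $C_0$, for all $\nu\ge0$
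\begin{equation}
M(\nu)\le3C_0/r+\tfrac32C_0\min(\nu t_c,1).
\end{equation}
From $1-e^{-y}\ge y/(1+y)$ we have $(1+R)^{-1}\le n^{-1}+(1+n|\om|t_c)^{-1}$. An integration by parts then leads to
\begin{equation}
\begin{split}
B&\le\frac{C_0}{n}+\int_0^\infty ds\,\frac{M\big(s/(nt_c)\big)}{(1+s)^2}\\
&\le\frac{3C_0}{r}+\frac{C_0}{n}\Big[1+\frac32\ln(1+n)\Big]\le4C_0\frac{\ln^2r}{r}.
\end{split}
\label{Bb}
\end{equation}
The last step uses $\ln(1+n)\le\ln r-1$ and $\ln r\ge2$, both valid for $r\ge10$.

It remains to control the duration. If the pauses $T_i$ add up to more than $\tau$, then $\sum_i\min(T_i,\tau)\ge\tau$. By Markov's inequality this has a probability of at most
\begin{equation}
\frac n\tau\,\E\min(T,\tau)\le\frac{2+\ln(1+r^2)}{2\pi\ln r}<\frac12 .
\end{equation}
We discard such schedules before running them, which at most doubles the average of any nonnegative quantity. Unused time is spent at $\la=1$ and does not affect the work. With $\E$ now denoting the average over the retained schedules, we arrive at the main result: {\it for every system with a correlation time $t_c\le\tau/10$ in the sense of Eq.~(\ref{tc}),}
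\begin{equation}
\E\langle(w-\Delta F)^2\rangle\le12(2+\beta q)^2\,C_0\,\frac{t_c}{\tau}\ln^2\frac{\tau}{t_c}.
\label{upper}
\end{equation}

The left-hand side includes the fluctuations caused by drawing a new schedule in each run. Since it is an average, each system also has a fixed schedule that obeys the same bound. The environment enters only through $C_0$, $t_c$ and $q\le2\max_\la\|Q_\la\|_\infty$.

For an integrable $C(t)$ the time $t_c$ can be chosen independent of $\tau$. For $|C(t)|=\mathcal O(t^{-\alpha})$ with $0<\alpha<1$ one may take $t_c\propto\tau^{1-\alpha}$ and obtains the order $\tau^{-\alpha}\ln^2\tau$. In general, $t_c$ can be chosen such that the bound tends to zero exactly when $D=0$. The dissipated work $\langle w\rangle-\Delta F$ decreases at least at the same rate~\cite{dissipation}.

The argument also applies to a small isolated classical system, for which the quasistatic work is fixed by the invariance of the phase-space volume $\Omega(E,\la)$ below the energy $E$~\cite{Hertz}. Put $J_\la=\Omega(H(\la),\la)$ and replace $\phi_\la$ by $h(J_\la)$. Here $h$ is smooth and supported in a compact range of volumes whose energy shells contain no critical points of $H(\la)$. The source is then $\phi'_\la=h'(J_\la)\,\partial_E\Omega\,(Q_\la-\langle Q_\la\rangle_E)$, with the microcanonical average $\langle\cdot\rangle_E$. Its spectral measure is a mixture of microcanonical ones. If the microcanonical autocovariances on these shells satisfy Eq.~(\ref{tc}) with a common $t_c$, Eqs.~(\ref{KVb}) and (\ref{Bb}) give
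\begin{equation}
\E\!\int\! d\Gamma\,[h(J_f)-h(J_i)]^2\le48\,\frac{\ln^2r}{r}\int_0^1\! d\la\,\|\phi'_\la\|^2 ,
\end{equation}
where $J_i$ and $J_f$ are the volumes at the two ends of a trajectory. Up to the logarithms, this is the rate that Ott~\cite{Ott} found by a multiple-time-scale expansion for smooth protocols.

{\it Optimality of the rate --} We now construct a system for which Eq.~(\ref{upper}) cannot be improved. We use units with $\hbar=t_c=1$, and $\beta$ is arbitrary. The system is an oscillator with number operator $N$ and a static random frequency $\om$. As in a Thouless pump~\cite{Thouless}, a change of $\la$ moves it along its ladder of states $|m\rangle$.

For $\om\le1$ let $K(\om)$ be the largest power of two not exceeding $\om^{-2/3}$, and for $\om>1$ let $K(\om)=1/\om$. The further static variables are independent of $\om$ and of each other. They are a fair bit $b\in\{0,1\}$, a fair shift $u\in\{0,1/2\}$, and numbers $z_1,z_2,\dots$, each of which is zero with probability $1/2$ and otherwise uniform on the unit circle.

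The $k$th {\it cell} is the parameter range $k-1\le K\la+u<k$. We call it active if $z_k\ne0$. With $b_k=b+\sum_{i<k}|z_i|$ we define in this cell
\begin{equation}
\begin{split}
Y_k&=\sum_{m\equiv b_k\ (\mathrm{mod}\ 2)}\big(z_k|m+1\rangle\langle m|+\mathrm{h.c.}\big),\\
A(\la)&=\frac{\pi^2K}{4}\,|\sin\pi(K\la+u)|\,Y_k .
\end{split}
\end{equation}
An active cell thus couples the levels in disjoint neighboring pairs, and the pairing alternates from one active cell to the next. The Hamiltonian is
\begin{equation}
H(\la)=\om\,VNV^\dagger,\qquad V'=iVA,\quad V(0)=1 .
\end{equation}
Its spectrum does not depend on $\la$, so $\Delta F=0$. The generalized coordinate $Q_\la=i\om V[A,N]V^\dagger$ has a norm of at most $\pi^2\om K/4\le\pi^2/4$. It is continuous in $\la$, uniformly in the static variables~\cite{holder}.

Since $Q_\la$ connects only neighboring levels, its mean is zero and its frozen autocovariance at given $\om$ is $\langle Q_\la^2\rangle\cos\om t$. The operator $(i[Y_k,N])^2$ is $|z_k|^2$ times the projector on the paired levels, and only $m=0$ can be unpaired. Averaging over $u$, $z_k$ and $b$ therefore gives
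\begin{equation}
\langle Q_\la^2\rangle=\frac{\pi^4}{128}\,\om^2K^2(1+e^{-\beta\om}).
\end{equation}
We choose the equilibrium density of the frequency as
\begin{equation}
P(\om)=\frac{\mathcal N}{\om^2K^2(1+\om^2)(1+e^{-\beta\om})},\quad\om>0,
\end{equation}
which is normalizable because $\om^2K^2>\om^{2/3}/4$ for $\om\le1$. Then, for every $\la$,
\begin{equation}
C_\la(t)=C_0e^{-|t|},\qquad C_0=\pi^5\mathcal N/256 ,
\label{exp}
\end{equation}
and Eq.~(\ref{tc}) holds with $t_c=1$ for all $\tau$.

Consider now an arbitrary protocol. Fix $\om\le1$ and condition on $u=0$ and on an initial level $m\ge K$. This event has the probability $e^{-\beta\om K}/2\ge e^{-\beta}/2$. There are then $K$ cells, and the oscillator enters each of them in a level $m\ge1$. Let $T_k$ be the time spent in the $k$th cell, counting $\la=1$ with the last one.

In the moving frame, $W=V^\dagger U$ obeys $dW=-i(\om N\,dt+A\,d\la)W$. In an active cell this equation separates into two-level problems with the splitting $\om$. Without the splitting, the two levels of a pair would be swapped exactly, because $\int A\,d\la=\pi Y_k/2$. By Duhamel's formula, the splitting changes the two-level propagator, up to a common phase, by at most $\om T_k/2$ in norm. The probability $g_k$ that the swap fails therefore satisfies $g_k\le\min(1,\om^2T_k^2/4)$. It is the same for all pairs, for both levels of a pair, and for all phases of $z_k$. We define
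\begin{equation}
G(\om)=\sum_{k=1}^K\min(1,\om^2T_k^2/4)\ge\sum_{k=1}^Kg_k .
\end{equation}

A path with steps $\xi_k\in\{0,\pm1\}$ contributes to the work $w=\om\sum_k\xi_k$. Its amplitude depends on the phases in the active cells through the factor $\prod z_k^{\xi_k}$. The average over these phases removes all interference between different paths, so the steps are generated by a classical Markov chain.

Let $s_k=1$ if the level before the $k$th cell has the parity of $b_k$, and $s_k=-1$ otherwise. There are three cases:
\begin{equation}
(\xi_k,s_{k+1})=\begin{cases}
(0,s_k)&\text{probability } 1/2,\\
(s_k,s_k)&\text{probability } (1-g_k)/2,\\
(0,-s_k)&\text{probability } g_k/2 .
\end{cases}
\end{equation}
Because $b$ is fair, so is $s_1$, and the conditional mean of the work vanishes. For $k\le l$ the chain gives
\begin{equation}
\langle\xi_k\xi_l\rangle\ge\frac14\prod_{i=k}^l(1-g_i),
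\end{equation}
with equality if $k<l$.

To sum these products, mark each cell $i$ independently with the probability $g_i$. The sum of the products over all ordered pairs $(k,l)$ is the mean of the sum of the squared lengths of the unmarked runs. With $j$ marks there are at most $j+1$ runs, so this sum is at least $(K-j)^2/(1+j)$. That function is convex and decreasing on $[0,K]$. Jensen's inequality hence bounds the conditional variance of the work from below by $\om^2(K-G)^2/[4(1+G)]$.

The full variance is at least the average of the conditional ones. Keeping only the set $S$ of frequencies $\om\le1$ with $G\le K/2$, and using $(1+\om^2)(1+e^{-\beta\om})\le4$, we find
\begin{equation}
\sigma_w^2\ge\frac{2e^{-\beta}C_0}{\pi^5}\int_S\frac{d\om}{1+G(\om)} .
\label{var}
\end{equation}

A good protocol must therefore make $G$ large at all low frequencies simultaneously. This is limited by the inequality
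\begin{equation}
\int_0^1\frac{d\om}{\om^2}\,G(\om)\le\tau .
\label{sumrule}
\end{equation}
To prove it, let $\theta(t,\om)$ be the total time spent in the cell that contains $\la(t)$. Then
\begin{equation}
\frac{G(\om)}{\om^2}=\int_0^\tau dt\,\min\Big(\frac{1}{\om^2\theta},\frac\theta4\Big).
\end{equation}
The cells are dyadic intervals that merge as $\om$ grows, so $\theta$ is nondecreasing in $\om$. At fixed $t$ put $\om_*=\sup\{\om\le1:\om\theta\le2\}$. Then $\theta\le2/\om_*$ below $\om_*$, and $\theta\ge2/\om_*$ above it. Each of the two ranges contributes at most $1/2$ to the $\om$ integral of the minimum, which proves Eq.~(\ref{sumrule}).

From $\min(1,y^2)\le y$ we get $G\le\om\tau/2$. Since $K>\om^{-2/3}/2$, the set $S$ contains all $\om\le\om_1=(2\tau)^{-3/5}$. For $\tau\ge8$ one has $\om_1\tau\ge\tau^{1/5}$. The Cauchy--Schwarz inequality and Eq.~(\ref{sumrule}) then give
\begin{equation}
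\begin{split}
\frac{\ln^2\tau}{25}&\le\Big(\int_{1/\tau}^{\om_1}\frac{d\om}{\om}\Big)^2\\
&\le\int_{1/\tau}^{\om_1}d\om\,\frac{1+G}{\om^2}\int_S\frac{d\om}{1+G}
\le2\tau\int_S\frac{d\om}{1+G}.
\end{split}
\end{equation}
Restoring the units, we conclude: {\it for this system, which does not depend on $\tau$, every monotonic protocol of duration $\tau\ge8t_c$ has}
\begin{equation}
\sigma_w^2\ge\frac{e^{-\beta\hbar/t_c}}{25\pi^5}\,C_0\,\frac{t_c}{\tau}\ln^2\frac{\tau}{t_c}.
\label{lower}
\end{equation}
The bound includes protocols that are designed with full knowledge of the model and, by averaging, random ones. It agrees with Eq.~(\ref{upper}) up to a factor independent of $\tau$.

The linear ramp is worse by a power of $\tau$. It has $T_k=\tau/K$, so that $G\le\om^{8/3}\tau^2/2\le1/2$ for $\om\le\tau^{-3/4}$. For $\tau\ge t_c$, Eq.~(\ref{var}) then gives
\begin{equation}
\sigma_w^2\ge\frac{4e^{-\beta\hbar/t_c}}{3\pi^5}\,C_0\Big(\frac{t_c}{\tau}\Big)^{3/4},
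\end{equation}
whereas linear response based on Eq.~(\ref{exp}) would predict $\sigma_w^2\simeq2C_0t_c/\tau$. This does not contradict the criterion of Ref.~\cite{YT}, which assumes the decay of the driven autocovariance. It shows that the driven decay time cannot in general be estimated from the frozen one.

{\it Conclusions --} The equilibrium autocovariance of a bounded generalized coordinate suffices to control the work fluctuations of a Hamiltonian system at finite duration. The best guarantee that a finite correlation time provides is of the order $\tau^{-1}\ln^2\tau$. It is attained by Poisson-distributed stops with Cauchy-distributed pauses, and in general not by a linear ramp. The two logarithms have a simple origin. The available time has to be shared among a number of frequency octaves that grows as $\ln\tau$, and each octave adds to the variance.

The $1/\tau$ law of Markovian models thus relies on more than the decay of equilibrium correlations. The numerical constants in our two bounds are not optimized. The lower bound concerns monotonic protocols and a quantum Hamiltonian that depends nonlinearly on $\la$. Whether the logarithms persist for Hamiltonians that are linear in the parameter remains open.

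\begin{thebibliography}{99}
\bibitem{classical} The partition function and the energy variance are assumed to be finite. For a classical system, $H$ is twice continuously differentiable with bounded sets $\{H\le E\}$. Operators become phase-space functions, $\Tr$ becomes the phase-space integral $\int d\Gamma$, and $\|\cdot\|_\infty$ the supremum. Further, $L_\la=i\{H(\la),\cdot\}$, and conjugation with $U$ is the transport along the Hamiltonian flow. With static disorder, $\Tr$ includes an integral over the static variables with respect to a fixed measure. In the oscillator model this measure is their stated distribution divided by the oscillator's partition function, which does not depend on $\la$.
\bibitem{dissipation} For $y=\beta(w-\Delta F)$ the Jarzynski equality~\cite{Jarzynski} gives $\langle y\rangle=\langle y+e^{-y}-1\rangle$. The function under the second average is at most $y^2/2$ for $y\ge0$, and at most $2(1-e^{-y/2})^2$ for $y\le0$. By Eq.~(\ref{norms}), $\langle w\rangle-\Delta F\le\beta\|\chi\|^2/2+2\|\eta\|^2/\beta$, and Eqs.~(\ref{B}) and (\ref{Bb}) apply.
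\bibitem{holder} The operator $Q_\la$ vanishes at the cell boundaries, and inside a cell its derivative is bounded by a constant times $\om K^2$. Hence $\|Q_\la-Q_{\la'}\|_\infty$ is at most a constant times $\om K\min(1,K|\la-\la'|)\le\om K^{3/2}|\la-\la'|^{1/2}$, and $\om K^{3/2}\le1$ for all $\om$.
\end{thebibliography}

\end{document}
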